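\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\M}{\overline{\mathscr{M}}}
\newcommand{\MM}{\overline{\mathscr{M}}{}^{G}}
\newcommand{\BG}{\mathscr{B}G}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\chb}{\overline{\mathscr{H}}}
\newcommand{\cf}{\mathscr{F}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pt}{\widetilde{p}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\stt}{\widetilde{\mathrm{st}}}
\newcommand{\sth}{\widehat{\mathrm{st}}}
\newcommand{\tst}{\widetilde{\tau}}
\newcommand{\glt}{\widetilde{\varrho}}
\newcommand{\etab}{\overline{\eta}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

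\newtheorem*{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\begin{document}

\title[Quotients of $G$-equivariant cohomological field theories]
{Counting Admissible $G$-Covers and Quotients of
$G$-equivariant Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarvis, Kaufmann, and Kimura showed that the quotient of a
$G$-equivariant cohomological field theory by the finite group $G$ is a
cohomological field theory. We give a short proof. The push-forward that
defines the quotient is induced by a morphism of sheaves with constant
target, so its behavior under gluing and forgetting tails can be read off
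from the covers of one general curve. Each of these two axioms then reduces
to counting the points in a fiber of a $G$-cover. We also prove the
accompanying statements that the equivariant theory contains a
$G$-Frobenius algebra and that its invariants, with a rescaled metric, form
the Frobenius algebra of the quotient.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the main theorem of Jarvis, Kaufmann, and
Kimura \cite[Theorem 5.8]{JKK}. It states that, for a finite group $G$, the
invariants of a $G$-equivariant cohomological field theory ($G$-CohFT) carry
a cohomological field theory (CohFT) in the sense of Kontsevich and Manin
\cite{KM}. We keep the hypotheses, the quotient classes, and the
normalizations of \cite{JKK}.

The reason to expect a short proof comes from topological field theory. A
$G$-equivariant topological field theory \cite{Tu} assigns amplitudes to
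surfaces with a principal $G$-bundle. Its quotient is formed by summing over
the bundles, each weighted by the inverse of the order of its automorphism
group. The gluing law for the quotient is then a count in finite groupoids.
This construction goes back to Dijkgraaf and Witten \cite{DW} and Freed and
Quinn \cite{FQ}; see \cite{MS,SW} for general equivariant theories.

The amplitudes of a $G$-CohFT are cohomology classes on the stack
$\MM_{g,n}$ of pointed admissible $G$-covers. The Gromov--Witten theory of a
global quotient is an example, as Petersen \cite{Pe} has shown. The sum over
bundles becomes a push-forward to $\M_{g,n}$. The map to $\M_{g,n}$ is
ramified along the boundary, and the square that it forms with the gluing
morphisms is not Cartesian. In \cite{JKK} this is handled by a diagram of
eleven stacks, a cutting-edges theorem on $\M_{g,n}(\BG)$ with an auxiliary
metric, and the recursions for degrees from \cite{JK}. The closest related
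calculations, in \cite{AGV,SvZ,Li}, likewise describe the stacks lying over a
boundary stratum and then use intersection theory on them.

\begin{quest}
Can the gluing law of the quotient, in every cohomological degree, be reduced
to a finite count as in the topological case?
\end{quest}

We show that it can. The push-forward is induced by a morphism of sheaves on
the coarse moduli space, which sums a function over a fiber with
multiplicities. The two sides of the gluing law therefore come from two
morphisms into a constant sheaf, and such morphisms are equal once they agree
on a dense set of stalks. It is thus enough to look at a curve with one node.
A cover of index $r$ at the node has multiplicity $r$ and has $|G|/r$ points
over the node. The product of these numbers is $|G|$, whatever the cover, and
this is the factor by which the metric must be divided.

Beyond standard topology, the proof uses only the basic properties and local
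coordinates of the stack of admissible covers, recalled in
Theorem~\ref{thm:ACV}. From \cite{JKK} we take the definitions, including the
morphisms that occur in the axioms. The trace for a finite map with
multiplicities is classical: see Deligne \cite[\S6.2]{De} and, in topology,
Smith \cite{Sm} and Dold \cite{Do}. We prove the version we need. The factors
of $r$ at nodes and marked points are familiar from \cite{AGV}. The
contribution here is to use the trace to reduce the theorem to a count over
one curve.

For completeness we also prove that a $G$-CohFT contains a $G$-Frobenius
algebra and that this is compatible with the quotient
\cite[Theorem 4.16 and Proposition 5.12]{JKK}. Our proof of the first
statement is a condensed form of the cut-and-paste arguments of
\cite{Tu,MS,JKK}. We do not discuss the $G$-stable maps of \cite[\S6]{JKK}.

Section~\ref{s:moduli} recalls the moduli spaces. Section~\ref{s:push}
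constructs the trace and carries out the count. Section~\ref{s:gcft} recalls
$G$-CohFTs and treats $G$-Frobenius algebras. Section~\ref{s:quot} proves the
main theorem, Theorem~\ref{thm:main}. A reader interested only in that
theorem may skip Subsection~\ref{s:GFA}.

\begin{rem}
Stacks are over $\nc$, and groups act on the right. Cohomology has complex
coefficients, so the cohomology of a proper Deligne--Mumford stack is that of
its coarse space. Sheaves are always taken on coarse spaces, in the analytic
topology. The arguments apply equally with rational coefficients.
\end{rem}

\begin{nota}
For a morphism $f:Y\to X$ of smooth, proper Deligne--Mumford stacks, $f_*$ is
the Gysin map. It is characterized by
$\int_X f_*\alpha\cup\beta=\int_Y\alpha\cup f^*\beta$, where the integrals
are over the fundamental classes of the stacks. A class on an open and closed
substack is extended by zero. The \emph{value} of a class at a point, or on a
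connected component, is the value of its degree-zero part.
\end{nota}

\section{The moduli spaces}\label{s:moduli}

\subsection{Definition and local structure}

\begin{df}
An \emph{admissible $G$-cover} of a stable curve $(C,p_1,\dots,p_n)$, or of a
family of them, is a finite map $E\to C$ from a possibly disconnected nodal
curve, with an action of $G$ on $E$ over $C$, subject to the following
conditions. Away from nodes and marked points it is a principal bundle. Over
a marked point it has the local form $z\mapsto z^r$. Over a node it has the
local form
\[
\{zz'=t\}\longrightarrow\{uu'=t^r\},\qquad (u,u')=(z^r,z'^{\,r}),
\]
and the stabilizer acts on $z$ and $z'$ by inverse characters. We call $r$
the \emph{index} of $E$ at the given point of $C$. A \emph{pointing} of $E$
is a choice of a point $\pt_i$ over each $p_i$; in a family, it is a section
of the locus $z=0$.
\end{df}

The fiber of $E$ over a point of index $r$ is a $G$-orbit with $|G|/r$
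elements. The \emph{monodromy} $m_i\in G$ at $\pt_i$ is defined as follows:
for $x$ near $\pt_i$, the lift of a small counterclockwise loop about $p_i$
that ends at $x$ starts at $xm_i$. It generates the stabilizer of $\pt_i$, so
its order is the index $r_i$ at $p_i$. The monodromy at $\pt_i\gamma$ is
$\gamma^{-1}m_i\gamma$.

Let $\M_{g,n}(\BG)$ and $\MM_{g,n}$ be the stacks of admissible $G$-covers
and of pointed ones, and let $\st$ be the composite of the forgetful
morphisms
\[
\MM_{g,n}\xrightarrow{\ \stt\ }\M_{g,n}(\BG)\xrightarrow{\ \sth\ }\M_{g,n}.
\]
The covers with monodromies $\bm=(m_1,\dots,m_n)$ form an open and closed
substack $\MM_{g,n}(\bm)$. We use the following standard description.

\begin{thm}[\cite{ACV,Ol}]\label{thm:ACV}
The stack $\M_{g,n}(\BG)$ is a smooth, proper Deligne--Mumford stack of pure
dimension $d=3g-3+n$, and $\sth$ is quasi-finite. If $C$ has $k$ nodes, at
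which $E$ has indices $s_1,\dots,s_k$, then in suitable coordinates the map
from the universal deformation space of $E$ to that of $C$ is
\[
(t_1,\dots,t_d)\longmapsto(t_1^{s_1},\dots,t_k^{s_k},t_{k+1},\dots,t_d).
\]
\end{thm}

The first sentence is \cite[Theorems 3.0.2 and 4.3.2, Corollary 3.0.5]{ACV}.
For the second, the deformations of $E$ are those of the twisted curve
$[E/G]$ \cite[proof of Theorem 3.0.2]{ACV}, and these are described in
\cite[\S1]{Ol}. For $j\le k$, the coordinate $t_j$ is the parameter $t$ in
the local form at the $j$-th node.

The loci $z=0$ are finite and \'etale over the base of a family. Hence $\stt$
is finite and \'etale, of degree $\prod_i|G|/r_i$, and Theorem~\ref{thm:ACV}
holds for $\MM_{g,n}$ and $\st$ as well.

\subsection{Group actions and morphisms}

The group $G^n\rtimes S_n$ acts on $\MM_{g,n}$ by translating and relabeling
the points $\pt_i$.

The \emph{forgetting tails} morphism $\tst$ goes from the locus $m_{n+1}=1$
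in $\MM_{g,n+1}$ to $\MM_{g,n}$. It lies over the usual morphism
$\tau:\M_{g,n+1}\to\M_{g,n}$. On covers of smooth curves it simply forgets
$p_{n+1}$ and $\pt_{n+1}$.

We treat gluing trees and gluing loops together. Let
$\varrho:\M_\cut\to\M_{g,n}$ be a gluing morphism, where $\M_\cut$ is either
$\M_{g_1,n_1+1}\times\M_{g_2,n_2+1}$, for a partition of the marked points,
or $\M_{g-1,n+2}$. In both cases $\M_\cut$ parametrizes curves, possibly
disconnected, with marked points $p_1,\dots,p_n,p_+,p_-$. Let
$\st:\MM_\cut\to\M_\cut$ be the corresponding stack of pointed covers. The
\emph{gluing} morphism $\glt$ goes from the locus $m_+m_-=1$ in $\MM_\cut$ to
$\MM_{g,n}$. It lies over $\varrho$ and identifies $\pt_+\gamma$ with
$\pt_-\gamma$ for all $\gamma\in G$. The condition $m_+m_-=1$ says exactly
that $\pt_+$ and $\pt_-$ have the same stabilizer and that it acts on the two
branches by inverse characters.

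\subsection{Holonomy and distinguished components}\label{s:xi}

Paths are composed from left to right. Let $C$ be smooth, and let $\pt_0\in E$
lie over an unmarked point $p_0$. For a loop $\sigma$ at $p_0$ avoiding the
marked points, the lift of $\sigma$ that ends at $\pt_0$ starts at a point
$\pt_0\chi(\sigma)$. The homomorphism
$\chi:\pi_1(C\setminus\{p_1,\dots,p_n\},p_0)\to G$ is the \emph{holonomy}.
Such homomorphisms classify the pairs $(E,\pt_0)$, and changing $\pt_0$
within its fiber conjugates $\chi$.

Since Teichm\"uller space is connected, two pointed covers of smooth curves
lie in the same component of $\MM_{g,n}$ if they are related by an
orientation-preserving equivariant homeomorphism that respects the pointings.

\begin{df}
A \emph{star} on a smooth curve of genus zero is a system of simple arcs
$d_i$ from an unmarked point $p_0$ to the points $p_i$, which meet only at
$p_0$ and leave it in the counterclockwise cyclic order $d_1,\dots,d_n$. A
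pointed cover is \emph{standard} if, for some star and some $\pt_0$, the lift
of each $d_i$ starting at $\pt_0$ ends at $\pt_i$.
\end{df}

Let $\sigma_i$ be the loop that follows $d_i$, circles $p_i$
counterclockwise, and returns. These loops generate the fundamental group,
with the single relation $\sigma_1\cdots\sigma_n=1$, and a standard cover has
$\chi(\sigma_i)=m_i$. So standard covers with monodromies $\bm$ exist exactly
when $m_1\cdots m_n=1$. Any two stars are related by an
orientation-preserving homeomorphism. Hence the standard covers with given
$\bm$ lie in one component of $\MM_{0,n}(\bm)$, which we denote by
$\xi(\bm)$. For $n=3$ this is the component so denoted in \cite{JKK}.
Translating $\pt_0$ shows that the diagonal action of $G$ permutes the
components $\xi(\bm)$.

\section{Push-forward along branched coverings}\label{s:push}

\subsection{The trace}

By a \emph{branched covering} we mean a quasi-finite morphism $f:Y\to X$ of
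smooth, proper Deligne--Mumford stacks of the same pure dimension. It need
not be representable. Its fiber $Y_x$ over a point $x$ is a finite groupoid.
A sum over $y\in Y_x$ runs over isomorphism classes, and $\Aut y$ is the
automorphism group in $Y_x$. Let $e(y)$ be the local degree of the map from
the universal deformation space of $y$ to that of $x$.

Let $\cf$ be the direct image of the constant sheaf $\nc_Y$. The map of
coarse spaces is proper with finite fibers. Therefore $\cf_x$ is the space of
functions on the finite set $f^{-1}(x)$, and
$H^\bullet(Y)=H^\bullet(X,\cf)$.

\begin{lm}\label{lm:trace}
The maps on stalks
\[
\tr_f(\varphi)=\sum_{y\in Y_x}\frac{e(y)}{|\Aut y|}\,\varphi(y),
\qquad \varphi\in\cf_x,
\]
define a morphism of sheaves $\tr_f:\cf\to\nc_X$. The map that it induces on
cohomology is $f_*$.
\end{lm}

\begin{proof}
Over a small chart $U$ at $x$ we have
$Y\times_XU=\coprod_{y\in Y_x}[V_y/\Aut y]$, where $V_y\to U$ is a finite
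holomorphic map of degree $e(y)$ between connected manifolds. The germ
$\varphi$ extends to the section that equals $\varphi(y)$ on $V_y$. Over each
point of $U$ the local degrees of $V_y\to U$ add up to $e(y)$. By the
orbit--stabilizer formula, $[V_y/\Aut y]$ therefore contributes
$e(y)\varphi(y)/|\Aut y|$ to the trace at every point of $U$. Thus the trace
of a section is locally constant, which is the first claim.

Let $\theta:H^\bullet(Y)\to H^\bullet(X)$ be the induced map. As it comes
from a morphism of sheaves, it satisfies
$\theta(\alpha\cup f^*\beta)=\theta(\alpha)\cup\beta$. So we need only show
that $\int_X\theta(\alpha)=\int_Y\alpha$ for $\alpha$ of top degree. We may
assume that $X$ and $Y$ are connected. Then $\alpha=f^*\beta$ for some
$\beta$, and $\theta(1)=\deg f$, as one sees at a general point. Both
integrals equal $\deg f\int_X\beta$.
\end{proof}

\begin{lm}\label{lm:square}
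Consider a commutative square
\[
\begin{CD}
Y' @>{k}>> Y\\
@V{f'}VV @VV{f}V\\
X' @>{h}>> X
\end{CD}
\]
in which $f$ and $f'$ are branched coverings, and a locally constant function
$c$ on $Y'$. Suppose that the following hold for all $x'$ in a dense subset
of $X'$.
\begin{enumerate}
\item The morphism $f'$ is \'etale over $x'$.
\item There is a functor $S$ from $Y_{h(x')}$ to nonempty finite sets such
that $Y'_{x'}$ is equivalent to the groupoid of pairs $(y,s)$ with
$s\in S(y)$, and $k(y,s)=y$.
\item We have $c(y,s)=e(y)/|S(y)|$.
\end{enumerate}
Then $h^*f_*\alpha=f'_*(c\,k^*\alpha)$ for all $\alpha\in H^\bullet(Y)$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:trace}, both sides are obtained by pulling $\alpha$ back to
$H^\bullet(X',h^{-1}\cf)$ and applying a morphism of sheaves
$h^{-1}\cf\to\nc_{X'}$. On the left this morphism is
$\varphi\mapsto\tr_f(\varphi)$, and on the right it is
$\varphi\mapsto\tr_{f'}(c\cdot(\varphi\circ k))$. At a point $x'$ of the
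dense subset, the orbit--stabilizer formula gives
\[
\tr_{f'}(c\cdot(\varphi\circ k))
=\sum_{y\in Y_{h(x')}}\frac{1}{|\Aut y|}\sum_{s\in S(y)}
\frac{e(y)}{|S(y)|}\,\varphi(y)=\tr_f(\varphi).
\]
So the difference of the two morphisms takes each local section to a locally
constant function that vanishes on a dense set. It is therefore zero.
\end{proof}

\subsection{Forgetting tails and gluing}

On $\MM_{g,n}$ and on $\MM_\cut$, define
\[
\omega:=\prod_i\frac{r_i}{|G|},\qquad T(\alpha):=\st_*(\omega\,\alpha),
\]
where the product runs over all marked points, including $p_\pm$ in the
second case. The locally constant function $\omega$ is the inverse of the
number of pointings of the underlying cover.

\begin{prop}\label{prop:T}
For every $\alpha\in H^\bullet(\MM_{g,n})$,
\[
\tau^*T(\alpha)=T(\tst^*\alpha)
\qquad\text{and}\qquad
\varrho^*T(\alpha)=|G|\,T(\glt^*\alpha).
\]
\end{prop}

\begin{proof}
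We apply Lemma~\ref{lm:square} to the class $\omega\alpha$, with
$(h,k)=(\tau,\tst)$ or $(\varrho,\glt)$ and with the vertical maps given by
$\st$. The dense subset consists of the smooth curves $C'$. Condition (1)
holds by Theorem~\ref{thm:ACV}. Put $C=h(C')$.

In the first case $C$ is smooth. A pointed cover of $C'$ with $m_{n+1}=1$ is
a pointed cover $E$ of $C$ together with one of the $|G|$ points of $E$ over
$p_{n+1}$. Since $e(E)=1$, the lemma applies with $c=1/|G|$. Finally,
$c\,\tst^*\omega=\omega$, because $r_{n+1}=1$.

In the second case $C$ has one node $q$. A pointed cover of $C'$ with
$m_+m_-=1$ is a pointed cover $E$ of $C$ together with a point of $E$ over
$q$. In one direction we glue and remember the image of $\pt_\pm$. In the
other we normalize $E$ and take for $\pt_\pm$ the two preimages of the chosen
point. Let $r$ be the order of $m_+$, which is the index of $E$ at $q$. There
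are $|G|/r$ points over $q$, and $e(E)=r$ by Theorem~\ref{thm:ACV}. The lemma
thus applies with $c=r^2/|G|$. Finally, $c\,\glt^*\omega=|G|\,\omega$,
because $r_+=r_-=r$.
\end{proof}

\section{$G$-equivariant cohomological field theories}\label{s:gcft}

\subsection{The axioms}

A \emph{$G$-graded $G$-module} is a finite-dimensional vector space
$\ch=\bigoplus_{m\in G}\ch_m$ with a right action $\rho$ of $G$ such that
$\rho(\gamma)\ch_m=\ch_{\gamma^{-1}m\gamma}$. Suppose we are given linear
maps $\Lambda_{g,n}:\ch^{\otimes n}\to H^\bullet(\MM_{g,n})$ for
$2g-2+n>0$. For $\bv=(v_1,\dots,v_n)$, put
\[
\langle v_1,\dots,v_n\rangle:=\sum_{m_1\cdots m_n=1}
\bigl(\text{value of $\Lambda_{0,n}(\bv)$ on $\xi(\bm)$}\bigr).
\]
We write $\Lambda_\cut(\bv,v_+,v_-)\in H^\bullet(\MM_\cut)$ for
$\Lambda_{g-1,n+2}(\bv,v_+,v_-)$ in the case of a loop. In the case of a tree
it denotes the exterior product of $\Lambda_{g_1,n_1+1}$ and
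$\Lambda_{g_2,n_2+1}$, each evaluated on the vectors at its marked points.

\begin{df}[{\cite[Definition 4.1]{JKK}}]\label{df:gcft}
A \emph{$G$-CohFT} consists of a $G$-graded $G$-module $\ch$, maps
$\Lambda_{g,n}$ as above, a nonzero invariant vector $\vac\in\ch_1$, and a
nondegenerate symmetric bilinear form $\eta$, satisfying these axioms.
\begin{enumerate}
\item (Grading) If $v_i\in\ch_{m_i}$, then $\Lambda_{g,n}(\bv)$ is supported
on $\MM_{g,n}(\bm)$.
\item (Invariance) $\Lambda_{g,n}$ is invariant under the simultaneous action
of $G^n\rtimes S_n$ on $\ch^{\otimes n}$ and $\MM_{g,n}$.
\item (Flat identity) $\Lambda_{g,n+1}(\bv,\vac)=\tst^*\Lambda_{g,n}(\bv)$.
\item (Metric) $\eta(v,w)=\langle v,w,\vac\rangle$.
\item (Factorization) For every gluing morphism,
$\glt^*\Lambda_{g,n}(\bv)=\sum_i\Lambda_\cut(\bv,e_i,e^i)$, where $\{e_i\}$
and $\{e^i\}$ are $\eta$-dual bases of $\ch$.
\end{enumerate}
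A \emph{CohFT} is a $G$-CohFT for the trivial group.
\end{df}

In \cite{JKK} the value on the zero-dimensional stack $\xi(m_1,m_2,m_3)$ is
written as an integral over its fundamental class, scaled to have degree one.
Factorization is stated there for one $m_+$ at a time. Axiom (5) is the sum
of those identities, which have disjoint supports.

Since the diagonal action of $G$ permutes the $\xi(\bm)$, axiom (2) gives
\begin{equation}\label{eq:diag}
\langle\rho(\gamma)v_1,\dots,\rho(\gamma)v_n\rangle
=\langle v_1,\dots,v_n\rangle .
\end{equation}
In particular, $\eta$ is $G$-invariant.

\subsection{$G$-Frobenius algebras}\label{s:GFA}

\begin{df}[\cite{Tu,JKK}]
A \emph{$G$-Frobenius algebra} is a $G$-graded $G$-module $\ch$ with an
associative product satisfying $\ch_m\cdot\ch_{m'}\subseteq\ch_{mm'}$, a unit
$\vac\in\ch_1$, and a nondegenerate symmetric form $\eta$ that pairs $\ch_m$
only with $\ch_{m^{-1}}$, such that:
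\begin{enumerate}
\item $G$ preserves the product, $\vac$, and $\eta$, and
$\eta(u\cdot v,w)=\eta(u,v\cdot w)$;
\item for $v\in\ch_m$ and $w\in\ch$ we have $\rho(m)v=v$ and
$v\cdot w=(\rho(m^{-1})w)\cdot v$;
\item for $a,b\in G$ and $v\in\ch_{[a,b]}$, where $[a,b]=aba^{-1}b^{-1}$,
left multiplication $L_v$ satisfies
\[
\Tr_{\ch_a}(L_v\,\rho(b^{-1}))=\Tr_{\ch_b}(\rho(a)\,L_v).
\]
\end{enumerate}
\end{df}

For $a,b\in G$, take a standard cover with monodromies
$([a,b],bab^{-1},a^{-1})$ and glue $\pt_2b$ to $\pt_3$. Call the resulting
point of $\MM_{1,1}$ the cover $E(a,b)$.

\begin{lm}\label{lm:surfaces}
\leavevmode
\begin{enumerate}
\item A cyclic relabeling of a standard cover is standard.
\item If $(E;\pt_1,\pt_2,\pt_3)$ is standard, then so is
$(E;\pt_2m_1^{-1},\pt_1,\pt_3)$.
\item Gluing maps $\xi(m_1,m_2,m)\times\xi(m^{-1},m_3,m_4)$ into
$\xi(m_1,m_2,m_3,m_4)$.
\item The covers $E(a,b)$ and $E(aba^{-1},a^{-1})$ lie in the same component
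of $\MM_{1,1}$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) holds by definition. For (2), let $d$ be an arc that leaves $p_0$
just clockwise of $d_1$, passes around $p_1$, and ends at $p_2$, so that it
is homotopic to $\sigma_1d_2$. Then $(d,d_1,d_3)$ is a star, and the lift of
$d$ from $\pt_0$ ends at $\pt_2m_1^{-1}$.

A glued cover lies in the same component as its smoothings $zz'=t$.
Topologically, a smoothing removes small discs about the glued points and
sews the boundary circles together equivariantly. Given an arc ending at each
of the two glued points, we can choose the argument of $t$ so that the arcs
meet.

For (3), do this with the lifted arcs of two stars. The stars join to form an
embedded tree, which has a lift whose leaves are the four marked points.
Shrinking its inner edge gives a star with cyclic order $1,2,3,4$. So the
smoothed cover is standard.

For (4), do the same with the lift of $d_2$ from $\pt_0b$ and the lift of
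$d_3$ from $\pt_0$. The fundamental group of the resulting punctured torus is
free on $A=\sigma_3^{-1}$ and $B=d_2d_3^{-1}$, with $\sigma_2=BAB^{-1}$ and
$\sigma_1=[A,B]$. The smoothed cover has holonomy $A\mapsto a$, $B\mapsto b$,
and is pointed by the lift of $d_1$ from $\pt_0$. Now remove a thin disc
along $d_1$ that contains $p_1$ and has $p_0$ on its boundary. By the
Dehn--Nielsen--Baer theorem \cite[\S5.7]{ZVC}, any automorphism of the
fundamental group of this one-holed torus that fixes the boundary loop is
induced by a homeomorphism fixing the boundary pointwise. The automorphism
$A\mapsto ABA^{-1}$, $B\mapsto A^{-1}$ fixes $[A,B]$. Extend the
corresponding homeomorphism by the identity on the disc. It pulls the
smoothing of $E(a,b)$ back to that of $E(aba^{-1},a^{-1})$.
\end{proof}

\begin{thm}\label{thm:GFA}
The state space of a $G$-CohFT is a $G$-Frobenius algebra under the product
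defined by $\eta(u\cdot v,w)=\langle u,v,w\rangle$.
\end{thm}

\begin{proof}
The bracket of homogeneous vectors vanishes unless the product of their
degrees is $1$. This gives the conditions on the grading, and
\eqref{eq:diag} shows that $G$ preserves the product. By
Lemma~\ref{lm:surfaces}(1) the brackets are cyclically symmetric. Hence
$\eta(u\cdot v,w)=\eta(u,v\cdot w)$, and the metric axiom says that $\vac$ is
a two-sided unit.

Let $v\in\ch_m$. Since the monodromy at $\pt_1$ fixes $\pt_1$, the invariance
axiom gives $\langle\rho(m)v,w,\vac\rangle=\langle v,w,\vac\rangle$, so
$\rho(m)v=v$. Together with Lemma~\ref{lm:surfaces}(2), it also gives
$\langle v,w,u\rangle=\langle\rho(m^{-1})w,v,u\rangle$, so
$v\cdot w=(\rho(m^{-1})w)\cdot v$.

By factorization and Lemma~\ref{lm:surfaces}(3),
\[
\langle v_1,v_2,v_3,v_4\rangle
=\sum_i\langle v_1,v_2,e_i\rangle\langle e^i,v_3,v_4\rangle
=\langle v_1\cdot v_2,v_3,v_4\rangle .
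\]
By cyclic symmetry the left side also equals
$\langle v_2\cdot v_3,v_4,v_1\rangle=\langle v_1,v_2\cdot v_3,v_4\rangle$.
This proves associativity.

Finally, let $v\in\ch_{[a,b]}$, and let $\{e_i\}$ and $\{e^i\}$ be dual bases
of $\ch_a$ and $\ch_{a^{-1}}$. Invariance and factorization give
\[
\Tr_{\ch_a}(L_v\,\rho(b^{-1}))
=\sum_i\langle v,\rho(b^{-1})e_i,e^i\rangle
=\text{value of $\Lambda_{1,1}(v)$ at $E(a,b)$}.
\]
By Lemma~\ref{lm:surfaces}(4) we may replace $(a,b)$ by $(aba^{-1},a^{-1})$.
So this number equals
$\Tr_{\ch_{aba^{-1}}}(L_v\,\rho(a))=\Tr_{\ch_b}(\rho(a)\,L_v)$.
\end{proof}

\section{Quotients of $G$-CohFTs}\label{s:quot}

\subsection{From $\MM_{g,n}$ to $\M_{g,n}$}

Fix a $G$-CohFT. Let $\chb\subseteq\ch$ be the subspace of invariants, which
is the image of $\pi_G=\frac1{|G|}\sum_\gamma\rho(\gamma)$, and let $\etab$
be the restriction of $\frac1{|G|}\eta$ to $\chb$.

The coarse space of $\M_{g,n}(\BG)$ is the quotient of that of $\MM_{g,n}$ by
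the finite group $G^n$. Hence $\stt^*$ identifies
$H^\bullet(\M_{g,n}(\BG))$ with $H^\bullet(\MM_{g,n})^{G^n}$. For
$\bv\in\chb^{\otimes n}$ the class $\Lambda_{g,n}(\bv)$ is $G^n$-invariant,
so it equals $\stt^*\Lh_{g,n}(\bv)$ for a unique class $\Lh_{g,n}(\bv)$.

\begin{df}[{\cite[Definition 5.7]{JKK}}]
The \emph{quotient classes} are
$\Lb_{g,n}(\bv):=\sth_*\Lh_{g,n}(\bv)\in H^\bullet(\M_{g,n})$.
\end{df}

\begin{thm}\label{thm:main}
For every $G$-CohFT, the tuple $(\chb,\etab,\{\Lb_{g,n}\},\vac)$ is a CohFT.
Its three-point function is
\begin{equation}\label{eq:three}
\Lb_{0,3}(u,v,w)=\frac1{|G|}\langle u,v,w\rangle .
\end{equation}
\end{thm}

\begin{proof}
Since $\eta$ is $G$-invariant, $\pi_G$ is self-adjoint. So the decomposition
$\ch=\chb\oplus\ker\pi_G$ is orthogonal, and $\etab$ is nondegenerate.

Holonomy identifies $\M_{0,3}(\BG)$ with the quotient stack of the finite set
$\{\bm\in G^3: m_1m_2m_3=1\}$ by conjugation. The value of
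$\Lh_{0,3}(u,v,w)$ at the cover with holonomy $\bm$ is the value of
$\Lambda_{0,3}(u,v,w)$ at any pointing of it, and hence on $\xi(\bm)$.
Summing over $\bm$ and dividing by $|G|$ gives \eqref{eq:three}. The case
$w=\vac$ is the metric axiom.

We have $\stt_*\omega=1$, so the projection formula gives
$\Lh_{g,n}(\bv)=\stt_*(\omega\Lambda_{g,n}(\bv))$. Therefore
\[
\Lb_{g,n}(\bv)=T(\Lambda_{g,n}(\bv)).
\]
The map $T$ commutes with relabeling, which proves $S_n$-invariance. The flat
identity axiom follows from the first formula of Proposition~\ref{prop:T}:
\[
\tau^*\Lb_{g,n}(\bv)=T(\tst^*\Lambda_{g,n}(\bv))
=T(\Lambda_{g,n+1}(\bv,\vac))=\Lb_{g,n+1}(\bv,\vac).
\]

For factorization, the second formula gives
\[
\varrho^*\Lb_{g,n}(\bv)=|G|\,T(\glt^*\Lambda_{g,n}(\bv))
=|G|\sum_iT(\Lambda_\cut(\bv,e_i,e^i)).
\]
Take $\{e_i\}$ to be the union of a basis of $\chb$ and a basis of
$\ker\pi_G$. Translating $\pt_+$ changes neither $\st$ nor $\omega$. By the
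invariance axiom, the $i$-th term is therefore unchanged when $e_i$ is
replaced by $\rho(\gamma)e_i$, and hence when it is replaced by $\pi_Ge_i$.
So only the terms with $e_i\in\chb$ remain, and for these $e^i\in\chb$ too.
Since $T$ respects exterior products, we obtain, for trees and loops alike,
\[
\varrho^*\Lb_{g,n}(\bv)=\sum_{e_i\in\chb}\Lb_\cut(\bv,e_i,|G|\,e^i).
\]
The bases $\{e_i\}$ and $\{|G|\,e^i\}$ of $\chb$ are dual with respect to
$\etab$, so this is the factorization axiom.
\end{proof}

\begin{rem}
The space $\chb$ is graded by the conjugacy classes of $G$. If the $v_i$ are
homogeneous for this grading, then $\Lambda_{g,n}(\bv)$ is supported on the
covers whose monodromies lie in the given classes. Thus $\Lb_{g,n}(\bv)$
vanishes unless such a cover exists.
\end{rem}

\subsection{Invariants of $G$-Frobenius algebras}

\begin{crl}
The Frobenius algebra of the quotient CohFT is the subalgebra $\chb$ of the
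$G$-Frobenius algebra $\ch$, with unit $\vac$ and metric $\etab$.
\end{crl}

\begin{proof}
By Theorem~\ref{thm:GFA}, $\chb$ is a subalgebra of $\ch$. Equation
\eqref{eq:three} says that $\Lb_{0,3}(u,v,w)=\etab(u\cdot v,w)$ for all
$u,v,w\in\chb$, and this equation defines the product of the quotient CohFT.
\end{proof}

\end{document}
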